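\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{url}

\def\F{\mathcal{F}}
\def\W{\mathcal{W}}
\def\D{\mathcal{D}}
\def\G{\mathcal{G}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\etal}{et~al.}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\title{Motion Planning for Unlabeled Discs in Simple Polygons:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $m$ interchangeable unit discs in a simple polygon with
$n$ vertices must travel from $m$ start positions to $m$ target
positions, and that these $2m$ points are pairwise at least $4$ apart.
Adler, de~Berg, Halperin and Solovey proved that this is possible
exactly when every component of the free space holds as many starts as
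targets, that the condition can be tested in $O((m+n)\log n)$ time,
and that a motion can be computed in $O(n\log n+mn+m^2)$ time. We give
a short proof of the whole theorem. It rests on one observation: when
a disc is pushed toward an overlapping placement and jams, two of its
points of contact span a chord of the polygon that is too short for a
disc to cross.
\end{abstract}

\section{Introduction}\label{sec:intro}

In \emph{multi-robot motion planning} a team of robots has to reach
prescribed positions without hitting the walls or one another. The
problem is called \emph{unlabeled} when any robot may take any target.
It is intractable in general, but it becomes efficiently solvable for
unit discs in a simple polygon once the start and target positions are
spread apart. This paper gives an elementary explanation of that fact.

\subsection{Related work}
Exact algorithms for a few discs go back to Schwartz and
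Sharir~\cite{ss83}. With many robots the problem is {\sc pspace}-hard
for rectangles in a rectangle~\cite{hss84} and strongly {\sc np}-hard
for discs of different sizes in a simple polygon~\cite{sy84}.
Abrahamsen \etal~\cite{abb24} showed that it is {\sc pspace}-hard even
for unlabeled unit discs, if the polygon may have holes.

The theorem that we reprove is due to Adler, de~Berg, Halperin and
Solovey~\cite{abhs15}. They turn each component of the free space into
a pebble problem on a graph, and they order the components so that
robots in different components do not obstruct each other. Three lemmas
justify this: one on the free space near a robot, one on two
interfering components, and one on cycles of interfering components.
Each is proved by building a closed curve and examining the forbidden
points that it encloses. For the running time they construct a sparse
graph by boundary traversal and ray shooting, and realize its three
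kinds of edges separately.

Banyassady \etal~\cite{bbb22} later lowered the required distance
between a start and a target to~$3$, and showed that the resulting
separation bounds are tight. Their proof quotes the first of the three
lemmas and adds further machinery. Solovey \etal~\cite{syzh15} and
Farhana \etal~\cite{ffg26} allow holes and bound the lengths of the
paths, but they need extra clearance between the positions and the
walls.

\subsection{Our contribution}
We prove the theorem of Adler \etal\ with its original hypotheses and
time bounds, and without using any lemma of~\cite{abhs15}
or~\cite{bbb22}. We do not address the weaker separation
of~\cite{bbb22}.

The main simplification is geometric. We call a chord of the polygon a
\emph{door} if it is shorter than the diameter of a robot. Pushing a
disc until it jams produces a door (Lemma~\ref{lem:door}), and by the
triangle inequality at most one start or target position can interfere
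across a given door (Lemma~\ref{lem:one}). These two facts replace all
three closed-curve arguments, and the only topology behind them is that
a chord cuts a simple polygon in two. The algorithm is simpler as well:
after one vertical decomposition has been computed, every path is found
by graph search. In the resulting plan each robot moves exactly once.

Several ingredients are borrowed. The overall scheme, the statement of
Corollary~\ref{cor:connected} and the directed graph of
Section~\ref{sec:multi} come from~\cite{abhs15}. The pebble lemma is
known~\cite{k84,cdp08}. That narrow passages govern the motion of a
single disc is the idea behind the retraction method~\cite{oy85,r91},
and a short chord separates two components in a lower-bound example
of~\cite{bbb22}. Our contribution is the use of doors to obtain all the
geometric facts that the theorem needs.

\section{Preliminaries}\label{sec:prel}
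Let $\W$ be a closed simple polygon with $n$ vertices, and write
$\D_r(x)$ for the open disc with center $x$ and radius~$r$. A robot at
$x$ covers $\D_1(x)$. The \emph{free space} is the closed set
\[
 \F=\{x:\D_1(x)\subset\W\},
\]
and $F_1,\dots,F_q$ are its connected components. Robots at $x$ and $y$
collide when $y$ lies in the \emph{collision disc} $\D_2(x)$.

The input includes a set $S$ of $m$ starts and a set $T$ of $m$ targets
in~$\F$. We call these $2m$ points the \emph{positions} and assume that
they are \emph{well-separated}: any two of them are at distance at
least~$4$. Thus $S\cap T=\emptyset$, and the collision discs of the
positions are pairwise disjoint. A \emph{solution} is a continuous,
collision-free motion of $m$ robots in $\F$ from $S$ to~$T$. Put
$S_i=S\cap F_i$ and $T_i=T\cap F_i$. No robot can leave its component,
so a solution can exist only if the instance is \emph{balanced}, that
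is, $|S_i|=|T_i|$ for all~$i$.

We work in the real RAM model and use two standard tools, neither of
which concerns more than one robot.
\begin{itemize}
\item[(A)] The boundary $\partial\F$ is a plane graph with $O(n)$
vertices and edges. Each edge is either an arc of a unit circle, or a
piece of an edge of $\W$ shifted perpendicularly by~$1$. The graph is
obtained in $O(n\log n)$ time from the Voronoi diagram of the edges and
vertices of~$\W$~\cite{oy85,y87}.
\item[(B)] If a collection of points, segments and circular arcs cut
one another into $N$ pieces, then their vertical decomposition has
complexity $O(N)$, and a plane sweep computes it in $O(N\log N)$
time~\cite{bo79}. Within the same time it can be prepared for point
location in $O(\log N)$ time per query~\cite{egs86}.
\end{itemize}

\section{Basic properties of the free space}\label{sec:basic}
A \emph{door} is a segment of length less than $2$ whose endpoints lie
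on $\partial\W$ and whose other points lie in the interior of~$\W$. It
cuts $\W$ into two parts, its \emph{sides}. Every point of a door is at
distance less than $1$ from one of the endpoints, so a door is disjoint
from~$\F$. Hence each component of $\F$ lies on one side of it. We also
note that if $x,y\in\F$ and $\|x-y\|<2$, then the segment
$\overline{xy}$ is covered by $\D_1(x)\cup\D_1(y)$, and so lies in the
interior of~$\W$.

\subsection{The free space near a robot}

\begin{lemma}\label{lem:door}
Let $x\in\F$, and let $K$ be a connected component of $\F\cap\D_2(x)$
that does not contain~$x$. Then some door has $x$ and $K$ on opposite
sides.
\end{lemma}

\begin{proof}
Since $K$ is closed in $\D_2(x)$, it has a point $y$ nearest to~$x$.
Let $C$ be the unit circle around $y$, and call the points of
$C\cap\partial\W$ \emph{contacts}; each edge of $\W$ contains at most
one. Let $z$ be the point of $C$ on the ray from $y$ through~$x$; see
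Figure~\ref{fig:door}. As $0<\|x-y\|<2$, we have $z\in\D_1(x)$, so $z$
is not a contact.

We claim that every open semicircle of $C$ containing $z$ contains a
contact. Otherwise there is a unit vector $w$ with $w\cdot(x-y)>0$ and
$w\cdot(c-y)\leq0$ for all contacts~$c$. Move $y$ slightly in
direction~$w$. An edge of $\W$ through a contact $c$ lies on or beyond
the tangent to $C$ at $c$, and $y$ does not approach this tangent. All
other edges are at distance more than $1$ from~$y$. So $y$ stays in
$\F$ while it gets closer to $x$, and therefore it stays in~$K$. This
contradicts the choice of~$y$.

By the claim, the two contacts $a,b$ that are next to $z$ along $C$
bound an arc through $z$ of length less than~$\pi$. The chord
$\overline{ab}$ is then shorter than $2$ and, apart from its endpoints,
lies in $\D_1(y)$. So it is a door, and it crosses the radius
$\overline{yz}$. Both $a$ and $b$ are at distance $1$ from $y$ and at
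least $1$ from $x$, so the crossing point is at least as close to $y$
as to~$x$. It therefore lies between $y$ and~$x$. Thus $\overline{xy}$
runs inside $\W$ and crosses the door exactly once, which puts $x$ and
$y$ on opposite sides. Finally, $K$ is connected and misses the door,
so it lies on the side of~$y$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.3]
  \fill[gray!45] (0.527,0.85)--(0.35,1.45)--(0.95,1.45)--cycle;
  \fill[gray!45] (0.527,-0.85)--(0.35,-1.45)--(0.95,-1.45)--cycle;
  \draw (0,0) circle (1);
  \draw[dashed] (1.6,0) circle (1);
  \draw (0,0)--(1.6,0);
  \draw[very thick] (0.527,0.85)--(0.527,-0.85);
  \fill (0,0) circle (0.03) node[left] {$y$};
  \fill (1.6,0) circle (0.03) node[right] {$x$};
  \fill (1,0) circle (0.03) node[above right] {$z$};
  \fill (0.527,0.85) circle (0.03) node[right] {$a$};
  \fill (0.527,-0.85) circle (0.03) node[right] {$b$};
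  \node at (-0.9,0.85) {$C$};
\end{tikzpicture}
\caption{The disc at $y$ cannot advance toward $x$. The contacts $a$
and $b$ that hold it back span a door.}
\label{fig:door}
\end{figure}

\begin{coro}\label{cor:connected}
For $x\in F_i$, the set $D^*(x)=F_i\cap\D_2(x)$ is connected.
\end{coro}

\begin{proof}
The component of $\F\cap\D_2(x)$ that contains $x$ lies in~$F_i$. Every
other one is separated from $x$ by a door, and so is disjoint
from~$F_i$.
\end{proof}

\subsection{Interference across a door}
We say that a position $x$ \emph{reaches across} a door if $\D_2(x)$
contains a point of $\F$ on the side opposite to~$x$.

\begin{lemma}\label{lem:one}
At most one position reaches across any given door.
\end{lemma}

\begin{proof}
Let $o$ be the midpoint of the door $\overline{ab}$. Suppose that $x$
reaches across it, and let $y\in\F\cap\D_2(x)$ lie on the opposite
side. The segment $\overline{xy}$ lies in $\W$, so it meets the door,
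say in the half $\overline{ob}$. The triangle inequality, applied twice
at the common point, gives
\[
 \|x-o\|+\|y-b\|\;\leq\;\|x-y\|+\|o-b\|\;<\;3 .
\]
Since $\|y-b\|\geq1$, we get $x\in\D_2(o)$. By well-separatedness,
$\D_2(o)$ contains at most one position.
\end{proof}

\section{Algorithm for a single component}\label{sec:single}
We now plan the motion in one component $F_i$ with $|S_i|=|T_i|=m_i$,
disregarding for the moment the robots in other components.

\subsection{The motion graph}
Take the vertical decomposition of $\partial\F$, the positions, and the
circles $\partial\D_2(x)$ around the positions. Its \emph{cells} are
its vertices, its open edges and its open faces. Each cell is contained
in or disjoint from $F_i$, and the same holds for each of the $2m$
collision discs. Let $H_i$ be the graph on the cells in $F_i$ in which
two cells are adjacent when one lies in the closure of the other. We
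write $|H_i|$ for its number of vertices and edges.

If a union of cells in $F_i$ is connected, then these cells induce a
connected subgraph of~$H_i$. Indeed, the closure of a cell is a union
of cells, so a split into two groups with no adjacency between them
would split the union into two relatively closed sets. In particular
$H_i$ is connected. By Corollary~\ref{cor:connected}, so is the
subgraph $A_x$ induced by the cells in $D^*(x)$, for each
$x\in S_i\cup T_i$. The subgraphs $A_x$ are pairwise disjoint. We
contract each $A_x$ to a single vertex, named $x$, and call the
resulting connected graph the \emph{motion graph}~$G_i$.

\begin{lemma}\label{lem:lift}
Suppose that all robots in $F_i$ stand at positions, one of them
at~$s$. Given a path in $G_i$ from $s$ to a position $t$ that visits no
other occupied position, we can compute in $O(|H_i|)$ time a motion of
this robot to $t$ that stays in $F_i$ and avoids the other robots
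in~$F_i$.
\end{lemma}

\begin{proof}
Undoing the contractions turns the path into a connected subgraph of
$H_i$ that contains the cells $\{s\}$ and $\{t\}$ and avoids $A_x$ for
every other occupied position~$x$. Find a simple path from $\{s\}$ to
$\{t\}$ in this subgraph. The closures of consecutive cells on it
intersect. Any two points in the closure of a cell are joined within
that closure by at most three segments and arcs: in a face, go down to
the floor, along the floor, and up. Concatenating these pieces gives
the motion. Since $F_i$ is closed and collision discs are open, the
closures of the cells used lie in $F_i$ and avoid the collision discs
of the other robots in~$F_i$.
\end{proof}

\subsection{The unlabeled pebble-motion problem}
A \emph{move} in a graph takes one pebble along a path that contains no
other pebble. The next lemma is known~\cite{k84,cdp08}; we include the
leaf induction of C\u{a}linescu, Dumitrescu and Pach~\cite{cdp08}.

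\begin{lemma}\label{lem:pebble}
Let $P$ and $Q$ be disjoint sets of $k$ vertices in a connected
graph~$G$. Pebbles placed on $P$ can be brought to $Q$ by moving each
of them once, and the moves can be found in $O(k|G|)$ time.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Prune a spanning
tree of $G$ until all its leaves are in $P\cup Q$, and let $v$ be a
leaf. Paths and distances below refer to this tree, which remains
connected when $v$ is deleted.

If $v\in Q$, let $u$ be a vertex of $P$ nearest to~$v$. First move the
pebble from $u$ to~$v$. Then bring the others from $P\setminus\{u\}$ to
$Q\setminus\{v\}$ in the tree without~$v$.

If $v\in P$, let $u$ be a vertex of $Q$ nearest to~$v$. First bring the
pebbles from $P\setminus\{v\}$ to $Q\setminus\{u\}$ in the tree
without~$v$. Then move the pebble from $v$ to~$u$.

In both cases the choice of $u$ ensures that the path between $u$ and
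$v$ is clear when it is used. Each step of the induction takes $O(|G|)$
time.
\end{proof}

Applying Lemma~\ref{lem:pebble} to $G_i$, $S_i$ and $T_i$, and
Lemma~\ref{lem:lift} to each move, we obtain the following.

\begin{coro}\label{cor:single}
Given $H_i$ and the subgraphs $A_x$, we can compute in $O(m_i|H_i|)$
time a plan $\Pi_i$ that takes the robots in $F_i$ from $S_i$ to $T_i$
with no collision among them. Each robot moves once.
\end{coro}

\section{Combining single-component plans}\label{sec:multi}
A robot standing in one component may obstruct another component.
Following~\cite{abhs15}, we record this in a directed graph $\G$ on
$F_1,\dots,F_q$. Whenever the collision disc of a position $x\in F_i$
meets $F_j$, with $j\neq i$, the position $x$ \emph{creates} an arc:
the arc $F_i\to F_j$ if $x$ is a start, and the arc $F_j\to F_i$ if $x$
is a target.

\begin{lemma}\label{lem:acyclic}
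The graph $\G$ has no directed cycle.
\end{lemma}

\begin{proof}
Suppose that it has one. Take an arc of the cycle, created because the
collision disc of $x\in F_i$ meets~$F_j$. Some component of
$\F\cap\D_2(x)$ lies in $F_j$, so Lemma~\ref{lem:door} gives a door
with $F_i$ and $F_j$ on opposite sides. The cycle visits both sides,
and hence has two arcs that cross the door in opposite directions. Each
of them is created by a position that reaches across the door. By
Lemma~\ref{lem:one} it is the same position for both. But the arcs
created by one position either all leave its component or all enter it,
so they cannot cross the door in opposite directions.
\end{proof}

\begin{theorem}\label{thm:exist}
An instance with well-separated positions in a simple polygon has a
solution if and only if it is balanced.
\end{theorem}

\begin{proof}
We have seen that balance is necessary. If it holds, execute the plans
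$\Pi_i$ one after another, in a topological order of~$\G$. While
$\Pi_j$ runs, consider a robot in another component $F_i$, standing at
a position~$x$. If $F_i$ is still waiting, then $x$ is a start and $\G$
has no arc $F_i\to F_j$. If $F_i$ is finished, then $x$ is a target and
$\G$ has no arc $F_j\to F_i$. In either case $\D_2(x)$ misses $F_j$, so
this robot does not obstruct~$\Pi_j$.
\end{proof}

\section{Algorithmic details}\label{sec:details}
It remains to show that the decomposition of Section~\ref{sec:single}
is small, and to add up the costs.

\subsection{Partitioning $\F$}
Adler \etal\ obtain their linear bound from a theorem on unions of
Minkowski sums~\cite{klps86}. We use a direct packing argument instead,
which needs no general-position assumption. Packing arguments are used
for a related purpose in~\cite{sh18}.

\begin{lemma}\label{lem:size}
The decomposition has complexity $O(m+n)$. Consequently
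$\sum_i|H_i|=O(m+n)$.
\end{lemma}

\begin{proof}
Each of the $2m$ circles touches at most six others, and meets an edge
of $\partial\F$ in at most two points. By (A) and (B), it suffices to
show that only $O(m+n)$ pairs of an edge $e$ of $\partial\F$ and a
circle intersect.

Suppose first that $e$ has diameter at most $2$, as every arc does. The
collision discs whose boundaries meet $e$ are disjoint and lie in a
disc of radius $6$, so there are at most nine of them. This accounts
for $O(n)$ pairs.

Any other edge $e$ is a segment of length more than $2$, at distance
$1$ from a parallel edge of~$\W$. If $e$ meets $\partial\D_2(x)$, place
a unit square between these two edges, with one side on $e$ and
containing a common point of $e$ and the circle. The square lies in
$\D_4(x)$, because $2+\sqrt2<4$. Squares of different edges have
disjoint interiors. Indeed, an interior point $r$ of the square lies on
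the perpendicular from a point $p$ in the relative interior of $e$ to
its foot $f\in\partial\W$. Since $\D_1(p)\subset\W$, the foot $f$ is
the unique point of $\partial\W$ nearest to~$r$. So $r$ determines $f$,
hence $p$, and hence~$e$. Comparing areas, at most $16\pi$ such edges
meet each circle, which accounts for $O(m)$ pairs.
\end{proof}

\subsection{Complexity analysis}
To test for balance, we compute $\partial\F$ and its vertical
decomposition, label the components of $\F$ by a graph search, and
locate the $2m$ positions. This also detects any input point outside
$\F$, in which case there is no solution. By (A) and (B) the test takes
$O((m+n)\log n)$ time.

To compute a solution, we build the decomposition of
Section~\ref{sec:single} in $O((m+n)\log(m+n))$ time, using (B) and
Lemma~\ref{lem:size}. We pick one point in each cell, locate it in
$\F$, and test it against all $2m$ collision discs. This takes
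$O((m+n)(m+\log n))$ time. It yields the graphs $H_i$, the subgraphs
$A_x$ and the arcs of~$\G$. Each cell contributes at most one arc, so
$\G$ is sorted topologically in $O(m+n)$ time. By
Corollary~\ref{cor:single} and Lemma~\ref{lem:size}, writing out all
the plans takes time proportional to $\sum_i m_i|H_i|=O(m(m+n))$. Every
one of these terms is $O(n\log n+mn+m^2)$. Together with
Theorem~\ref{thm:exist}, this proves the theorem of Adler \etal

\begin{theorem}\label{thm:main}
Let $m$ starts and $m$ targets be given in a simple polygon with $n$
vertices, any two of these $2m$ points being at distance at least~$4$.
Whether $m$ unlabeled unit discs can be moved from the starts to the
targets can be decided in $O((m+n)\log n)$ time. If they can, then a
collision-free motion, in which each disc moves exactly once, can be
computed in $O(n\log n+mn+m^2)$ time.
\end{theorem}

\section{Open problems and future work}\label{sec:open}
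The proof uses the absence of holes in one geometric step, namely that
a door separates the polygon. Lemma~\ref{lem:door} and
Corollary~\ref{cor:connected} need no separation between the positions
at all. When a start and a target may be only $3$ apart, as
in~\cite{bbb22}, their collision discs can overlap, and our proofs of
Lemmas~\ref{lem:one} and~\ref{lem:lift} no longer apply. It would be
interesting to know whether doors also lead to a short proof under
those tight separation bounds.

\end{document}
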